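\documentclass[11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\dv}{{\bf d}}
\newcommand{\pr}{{\bf P}}
\newcommand{\ex}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Gnm}{\mathcal{G}(n,m)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the binomial approximation\\
for the number of graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liebenau and Wormald showed that the degree sequence of a random graph has, up to an explicit
correction factor, the same point probabilities as a sequence of independent binomial variables
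conditioned on their sum. This settled an enumeration conjecture of McKay and Wormald from 1990.
We give a short, self-contained proof of their theorem, which also yields a smaller error term and
admits a wider range of degrees. The ratio of the two probabilities is expressed through a Gaussian
average of a product of one-dimensional integrals, and a first-order expansion of each integral is
enough to evaluate it.
\end{abstract}

\section{Introduction}\label{s:intro}

Counting the graphs with degree sequence $\dv=(d_1,\ldots,d_n)$ is the same problem as finding the
probability of $\dv$ in $\Gnm$, the uniformly random graph with $n$ labelled vertices and
$m=\frac12\sum_j d_j$ edges. When the $d_j$ are fairly close to their average $d$, this probability
is nearly what it would be if the degrees were independent binomial variables conditioned on having
the correct sum. For intermediate densities this is a theorem of Liebenau and Wormald~\cite{LW}.
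The purpose of this paper is to prove their theorem by a short direct calculation.

Bounded and slowly growing degrees were treated by Bender and Canfield~\cite{BC} and
Bollob\'as~\cite{Bo}. Switching arguments of McKay~\cite{Mc} and of McKay and Wormald~\cite{MWlow}
later reached $d=o(\sqrt n)$. At the other extreme, McKay and Wormald~\cite{MWhigh} used a Cauchy
integral in $n$ dimensions for $\min\{d,n-1-d\}$ at least a suitable multiple of $n/\log n$, and
Barvinok and Hartigan~\cite{BH} allowed much less regular dense sequences. It was conjectured
in~\cite{MWhigh} that one formula covers both extremes and everything in between. The consequences
for random graphs were developed in~\cite{degseq}.

The gap was closed in~\cite{LW}. That proof sets up recursions for the probabilities of edges and
of paths of length two, and for ratios of counts at neighbouring degree sequences. It shows that the
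recursions are contractive, verifies an approximate fixed point by computer algebra, and turns the
ratios into probabilities using concentration inequalities. None of these steps appears below. We
use only Stirling's formula, Taylor's theorem and elementary Gaussian integrals.

\subsection{Results}

Let $\dv$ be a sequence of $n$ non-negative integers with sum $2m$, and let $g(\dv)$ count the
simple graphs on $[n]=\{1,\ldots,n\}$ in which vertex $j$ has degree $d_j$ for every $j$. Put
\[
 d=\frac{2m}{n},\qquad \mu=\frac{d}{n-1},\qquad
 \gamma_2=\frac1{(n-1)^2}\sum_{j=1}^n(d_j-d)^2,\qquad M=\binom n2 .
\]
Write $\cD(\Gnm)$ for the degree sequence of $\Gnm$, and $\cB_m$ for a sequence of $n$ independent
${\rm Bin}(n-1,\mu)$ variables conditioned to have sum $2m$. Thus
\begin{equation}\label{models}
 \pr_{\cD(\Gnm)}(\dv)=\binom Mm^{-1}g(\dv),\qquad
 \pr_{\cB_m}(\dv)=\binom{2M}{2m}^{-1}\prod_{j=1}^n\binom{n-1}{d_j}.
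\end{equation}
The main theorem of~\cite{LW} reads as follows.

\begin{thm}[Liebenau and Wormald]\label{t:LW}
Fix a sufficiently small $\mu_0>0$ and fix $1/2<\alpha<3/5$. Suppose that $\mu\le\mu_0$ and that
$(\log n)^K/n=o(\mu)$ for every fixed $K>0$. Then, uniformly over sequences $\dv$ with sum $2m$ and
$\max_j|d_j-d|\le d^\alpha$,
\[
 \pr_{\cD(\Gnm)}(\dv)=\pr_{\cB_m}(\dv)\exp\Big(\frac14-\frac{\gamma_2^2}{4\mu^2(1-\mu)^2}\Big)
 \Big(1+O\Big(\frac{\log^2n}{\sqrt n}+d^{5\alpha-3}\Big)\Big).
\]
\end{thm}

Our argument gives a stronger statement.

\begin{thm}\label{t:main}
There is an absolute constant $c>0$ with the following property. Suppose that $\dv$ has sum $2m$,
that $0<\mu\le c$, and that $\max_j|d_j-d|\le\tau\sqrt d$, where
\[
 1\le\tau\le c\min\{d^{1/2},\,n^{1/6}\}.
\]
Then, with an absolute implicit constant,
\[
 \pr_{\cD(\Gnm)}(\dv)=\pr_{\cB_m}(\dv)\exp\Big(\frac14-\frac{\gamma_2^2}{4\mu^2(1-\mu)^2}\Big)
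 \Big(1+O\Big(\frac{\tau^3}{\sqrt n}\Big)\Big).
\]
\end{thm}

To deduce Theorem~\ref{t:LW}, take $\mu_0\le c$ and $\tau=d^{\alpha-1/2}$. Since $d\to\infty$ and
$\tau\le d^{1/10}\le n^{1/10}$, the condition on $\tau$ holds for large $n$, and
\[
 \tau^3/\sqrt n\le d^{3\alpha-2}\le d^{5\alpha-3}.
\]
In the same way, Theorem~\ref{t:main} gives an asymptotic formula for every $\alpha<2/3$. It does
so for all $d$ above a large constant, in place of the lower bound on $\mu$ in Theorem~\ref{t:LW}.

The idea is to divide the generating function of graphs by that of the binomial model before
estimating anything. In suitable variables the quotient is $\prod_{j<k}(1+z_jz_k)$, and it is to be
integrated against a complex product measure under which $z_j$ has typical size about $n^{-1/2}$,
whatever the value of $d$. Consequently only the power sums $\sum z_j$ and $\sum z_j^2$ matter. The
first supplies a normalising constant and the second supplies the exponential factor in the theorem.
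To justify this, we make the integrand factorise by introducing one Gaussian variable for each power
sum.

Section~\ref{s:prelim} introduces the measure, and Section~\ref{s:exact} contains the two identities
on which the proof rests. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and
Section~\ref{s:final} has some closing remarks.

\subsection{Further comments}\label{s:further}

Several ingredients have appeared before. Our integral is a renormalisation of the Cauchy integral
of McKay and Wormald~\cite{MWhigh}, and the symmetry which accounts for parity is also used there.
Linearising a square by a Gaussian variable is the Hubbard--Stratonovich transformation. Applied to
the power sums in $\log\prod_{j<k}(1+x_jx_k)$, it gives the exact formula for the number of regular
graphs found by Evnin and Horinouchi~\cite{EH}; an equivalent formula is due to Caizergues and de
Panafieu~\cite{CP}. From it, de Panafieu~\cite{P} derived a full asymptotic expansion for each fixed
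degree. These are the works closest to ours in method. The difference here is that the
transformation is applied to the centred variables $z_j$ instead of the original variables $x_j$,
and this is what makes the estimates uniform in $d$. The centring itself is the familiar one from
Fourier analysis on the biased cube.

The only other approach to intermediate densities that we know of is due to Isaev and
McKay~\cite{IM}. They count factors of a dense graph to arbitrary precision, for very irregular
degrees, using a tail bound for cumulant series~\cite{I} and a new treatment of the integral away
from its dominant regions. Their results are far more general than ours in these respects. They
require $d$ to be at least a fixed power of $n$, and so do not cover the whole range of
Theorem~\ref{t:LW}.

\section{Preliminaries and notation}\label{s:prelim}

From now on we assume the hypotheses of Theorem~\ref{t:main}. All implicit constants are absolute.
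In particular they do not depend on $c$, which we take to be small enough in terms of finitely many
of them. Throughout, $i=\sqrt{-1}$ and $\log$ is the principal logarithm. Set
\[
 N=n-1,\qquad p=\mu,\qquad q=1-p,\qquad p_j=d_j/N,\qquad q_j=1-p_j,\qquad \eta=\tau^3/\sqrt n .
\]
The hypotheses imply
\[
 c^{-2}\le d\le cn,\qquad d_j=(1+O(c))d,\qquad \tau^2\le c^2\sqrt n,\qquad n^{-1/2}\le\eta\le c^3 .
\]
We also define
\[
 t_j=\frac{p_j-p}{\sqrt{pq}}=O\Big(\frac{\tau}{\sqrt n}\Big),\qquad
 v_j=\frac{p_jq_j}{Npq}=O\Big(\frac1n\Big),\qquad
 s=\sum_jt_j^2=\frac{\gamma_2}{pq}=O(\tau^2).
\]
The exponential factor in the theorem is then $e^{(1-s^2)/4}$. Since $\sum_jp_j=np$, we have
$\sum_jt_j=0$ and $\sum_jp_jq_j=npq-\gamma_2$, so that
\begin{equation}\label{sumv}
 \sum_jv_j=\frac{n-s}{N}=1+O(\tau^2/n).
\end{equation}
Stirling's formula will be used in the form
\begin{equation}\label{stirling}
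 b(L,k):=\binom Lk\Big(\frac kL\Big)^k\Big(1-\frac kL\Big)^{L-k}
 =\frac{1+O(1/k)}{\sqrt{2\pi k(1-k/L)}}\qquad(1\le k\le L/2).
\end{equation}

To vertex $j$ we attach an angle $\theta_j\in\mathbb R/2\pi\mathbb Z$, the complex measure
\[
 \mathrm d\nu_j=\frac{(q_j+p_je^{i\theta_j})^N\,e^{-id_j\theta_j}}{2\pi\,b(N,d_j)}\dd\theta_j ,
\]
and the following functions of $\theta_j$:
\[
 w_j=\frac{p_je^{i\theta_j}}{q_j+p_je^{i\theta_j}},\qquad
 y_j=\frac{w_j-p_j}{\sqrt{pq}},\qquad
 z_j=\frac{w_j-p}{\sqrt{pq}}=t_j+y_j,\qquad
 u_j=d(1-\cos\theta_j).
\]
Let $\nu$ be the product of the $\nu_j$, and let $U=\sum_ju_j$. For $0\le k\le N$ we have
\begin{equation}\label{monomial}
 w_j^k(1-w_j)^{N-k}\dd\nu_j
 =\frac{p_j^kq_j^{N-k}}{2\pi\,b(N,d_j)}\,e^{i(k-d_j)\theta_j}\dd\theta_j .
\end{equation}
This integrates to $\binom N{d_j}^{-1}$ if $k=d_j$, and to $0$ otherwise. Our first lemma records
what this says about the moments of $y_j$.

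\begin{lemma}\label{l:moments}
Let $\psi_j(x)=\int(1+xy_j/N)^N\dd\nu_j$. For real $x$ with $|x|\le\frac12\sqrt{Ndq}$,
\[
 0<\psi_j(x)\le1\qquad\text{and}\qquad
 \log\psi_j(x)=-\tfrac12v_jx^2+O(|x|^3/n^{3/2}).
\]
Moreover $\int\mathrm d\nu_j=1$, and $\kappa_j:=\int z_j^2\dd\nu_j=t_j^2-v_jN/(N-1)$.
\end{lemma}

\begin{proof}
Put $a=x/\sqrt{Ndq}$, so that $|a|\le1/2$ and $1+xy_j/N=(1+aq_j)w_j+(1-ap_j)(1-w_j)$. The binomial
theorem and~\eqref{monomial} give
\[
 \psi_j(x)=(1+aq_j)^{d_j}(1-ap_j)^{N-d_j}.
\]
As $d_jq_j=(N-d_j)p_j$, the inequality $1+t\le e^t$ shows that $\psi_j(x)\le1$. For the same reason
the linear term in the Taylor expansion of $\log\psi_j(x)$ vanishes, leaving
$-\frac12Np_jq_ja^2+O(d|a|^3)$. This implies the stated estimate. Comparing the coefficients of
$1$, $x$ and $x^2$ in $\psi_j(x)$ now gives $\int\mathrm d\nu_j=1$, $\int y_j\dd\nu_j=0$ and
$\int y_j^2\dd\nu_j=-v_jN/(N-1)$, from which the value of $\kappa_j$ follows.
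\end{proof}

Define $\bar s=1+\sum_j\kappa_j$. By Lemma~\ref{l:moments} and~\eqref{sumv} we have
$\bar s=s+(s-2)/(n-2)$, and hence
\begin{equation}\label{sbar}
 \bar s=O(\tau^2),\qquad \bar s^2=s^2+O(\tau^4/n)=s^2+O(\eta).
\end{equation}
The second lemma contains all that we need to know about absolute values.

\begin{lemma}\label{l:bounds}
{\rm(a)} For all $\theta_j$,
\[
 |y_j|^2=O(u_j/n),\qquad |\re y_j|\le(1+O(c))\frac{u_j}{\sqrt{nd}},\qquad |y_j|,\,|z_j|\le\tfrac12 .
\]
{\rm(b)} There is an absolute constant $C$ such that $\int e^{0.9u_j}\,|\mathrm d\nu_j|\le C$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_j$ and $h=1-\cos\theta=u_j/d$. Then
\[
 y_j=\frac{p_jq_j}{\sqrt{pq}}\cdot\frac{e^{i\theta}-1}{q_j+p_je^{i\theta}},\qquad
 \frac{p_jq_j}{\sqrt{pq}}=(1+O(c))\sqrt{d/n}.
\]
The first two assertions of (a) follow from the identities
\[
 |e^{i\theta}-1|^2=2h,\quad |q_j+p_je^{i\theta}|^2=1-2p_jq_jh,\quad
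 \re\big((e^{i\theta}-1)(q_j+p_je^{-i\theta})\big)=-(q_j-p_j)h .
\]
The third holds because $u_j/n\le2c$ and $t_j=O(c)$.

For (b), we have $|q_j+p_je^{i\theta}|^N\le e^{-d_jq_jh}\le e^{-0.95u_j}$, and
$1/b(N,d_j)=O(\sqrt d)$ by~\eqref{stirling}. Since $h\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, the
integral of $e^{-0.05u_j}$ over this interval is $O(1/\sqrt d)$.
\end{proof}

\section{Two identities}\label{s:exact}

We first express the ratio of the probabilities in~\eqref{models} as an integral with respect
to~$\nu$.

\begin{proposition}\label{p:ratio}
We have
\[
 \frac{\pr_{\cD(\Gnm)}(\dv)}{\pr_{\cB_m}(\dv)}
 =\frac{2\,b(2M,2m)}{b(M,m)}\int_{U\le nd}\ \prod_{j<k}(1+z_jz_k)\dd\nu .
\]
\end{proposition}

\begin{proof}
The definition of $z_j$ gives $1+z_jz_k=w_jw_k/p+(1-w_j)(1-w_k)/q$. Expand the product, regarding
$jk$ as an edge when the first of these two terms is chosen. The result is
\[
 \prod_{j<k}(1+z_jz_k)=\sum_Gp^{-e(G)}q^{e(G)-M}\prod_jw_j^{\deg_Gj}(1-w_j)^{N-\deg_Gj},
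\]
where $G$ ranges over all graphs on $[n]$ and $e(G)$ is the number of edges.
By~\eqref{monomial}, the integral $I$ of this expression over the whole torus is
\[
 I=g(\dv)\,p^{-m}q^{m-M}\prod_j\binom N{d_j}^{-1}.
\]
Since $p=m/M$, the ratio of the probabilities in~\eqref{models} equals $I\,b(2M,2m)/b(M,m)$.

Now add $\pi$ to every $\theta_j$. By~\eqref{monomial}, the term for $G$, taken together with
$\mathrm d\nu$, is multiplied by $(-1)^{2e(G)-2m}=1$. Meanwhile $U$ becomes $2nd-U$. The set where
$U=nd$ has measure zero, so the region $U\le nd$ contributes exactly half of $I$.
\end{proof}

Next we separate the variables. Let $\xi_1,\xi_2,\ldots$ be independent standard normal variables;
$\ex$ will always denote expectation with respect to them. We measure their size by the single
variable
\[
 R=\Big(1+\sum_{r\ge1}2^{1-r}\xi_r^2\Big)^{1/2},
\]
which satisfies $R\ge1$, $|\xi_r|\le2^{(r-1)/2}R$ and
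\begin{equation}\label{Rtail}
 \ex\,e^{0.45R^2}=e^{0.45}\prod_{r\ge1}(1-0.9\cdot2^{1-r})^{-1/2}<\infty .
\end{equation}
Define $F_j=\xi_1y_j+Q_j+T_j$ and $F=\sum_jF_j$, where
\[
 Q_j=\Big(\frac{i\xi_2}{\sqrt2}-\frac{\bar s}2\Big)(z_j^2-\kappa_j),\qquad
 T_j=\sum_{r\ge3}\frac{i^{r-1}\xi_r}{\sqrt r}\,z_j^r+\sum_{r\ge2}\frac{(-1)^r}{2r}\,z_j^{2r}.
\]
Note that $F_j$ involves no angle other than $\theta_j$. As $|z_j|\le1/2$, both series converge
absolutely whenever $R<\infty$. Using~\eqref{sbar} and the definition of $\kappa_j$, we have
\begin{equation}\label{QT}
 T_j=O(R|z_j|^3),\qquad Q_j=O\big((R+\tau^2)|z_j^2-\kappa_j|\big),\qquad \int Q_j\dd\nu_j=0 .
\end{equation}

\begin{proposition}\label{p:gauss}
At every point of the torus, $\prod_{j<k}(1+z_jz_k)=e^{(1-\bar s^2)/4}\,\ex\,e^F$.
\end{proposition}

\begin{proof}
Let $S_r=\sum_jz_j^r$ and $Y=\sum_j(z_j^2-\kappa_j)=S_2+1-\bar s$. Expanding the logarithms gives
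\[
 \sum_{j<k}\log(1+z_jz_k)=\sum_{r\ge1}\frac{(-1)^{r-1}}{2r}\,(S_r^2-S_{2r}).
\]
The two terms involving $S_2$ add up to
\[
 -\frac{S_2}2-\frac{S_2^2}4=\frac{1-(Y+\bar s)^2}4=\frac{1-\bar s^2}4-\frac{\bar sY}2-\frac{Y^2}4 .
\]
On the other hand, $\sum_jy_j=S_1$ because $\sum_jt_j=0$, and therefore
\[
 F=\xi_1S_1+\frac{i\xi_2}{\sqrt2}\,Y+\sum_{r\ge3}\frac{i^{r-1}\xi_r}{\sqrt r}\,S_r
 -\frac{\bar sY}2+\sum_{r\ge2}\frac{(-1)^r}{2r}\,S_{2r}.
\]
Recall that $\ex\,e^{a\xi_r}=e^{a^2/2}$ for complex $a$. Taking the expectation of $e^F$ thus
replaces the first three terms by $S_1^2/2$, $-Y^2/4$ and $\sum_{r\ge3}(-1)^{r-1}S_r^2/(2r)$, as
required. The passage to infinitely many $\xi_r$ is justified by dominated convergence
and~\eqref{Rtail}, since for fixed $\dv$ the partial sums are bounded by a constant multiple of $R$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

By~\eqref{stirling}, the factor before the integral in Proposition~\ref{p:ratio} is
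$\sqrt2+O(1/m)$, and $1/m=O(\eta)$. In view of Proposition~\ref{p:gauss} and~\eqref{sbar}, the
theorem will follow once we show that
\begin{equation}\label{goal}
 J:=\int_{U\le nd}\ex\,e^F\dd\nu=\frac1{\sqrt2}+O(\eta).
\end{equation}
There are three steps. We exchange the restriction on $U$ for a restriction on $R$, after which the
integral factorises. We then estimate a single factor, and finally multiply the estimates together.

Only a crude bound on $F_j$ is needed for the first step. By Lemmas~\ref{l:moments}
and~\ref{l:bounds}(a) we have $|z_j|^2+|\kappa_j|=O((\tau^2+u_j)/n)$, so~\eqref{QT} gives
\[
 |Q_j|+|T_j|=O\Big(\frac{(R+\tau^2)(\tau^2+u_j)}n\Big)
 =O(\sqrt c)\Big(1+\frac R{\sqrt n}+u_j+\frac{Ru_j}{\sqrt{nd}}\Big).
\]
Here we used $\tau^2\le c^2\sqrt n$ and $d\le cn$. Adding the bound on $\re y_j$ from
Lemma~\ref{l:bounds}(a), we obtain
\begin{equation}\label{crude}
 \re F_j\le1+\frac R{\sqrt n}+\Big(0.05+\frac{1.1R}{\sqrt{nd}}\Big)u_j .
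\end{equation}
With $C$ as in Lemma~\ref{l:bounds}(b), fix an absolute constant $A\ge1$ such that
$(2+\log C)/A^2+1/A\le0.05$. Let $\mathcal E$ be the event $R\le A\sqrt n$. Since $d\ge c^{-2}$, we
may assume that $1.1A/\sqrt d\le0.45$, and then
\begin{equation}\label{crudeE}
 \re F_j\le1+A+u_j/2\qquad\text{on }\mathcal E .
\end{equation}
Finally, put $\phi_j=\int e^{F_j}\dd\nu_j$, which is a function of $\xi_1,\xi_2,\ldots$ alone.

\begin{claim}\label{c:cut}
$J=\ex\big(\one_{\mathcal E}\prod_j\phi_j\big)+O(e^{-n})$.
\end{claim}

\begin{proof}
Both $J$ and the expectation are integrals of $e^F$ with respect to $\nu$ and the Gaussian measure,
the first over $\{U\le nd\}$ and the second over $\mathcal E$. We bound the integral of the absolute
value on the two parts of the symmetric difference. As $e^F$ is bounded on $\mathcal E$, this also
justifies changing the order of integration. By Lemma~\ref{l:bounds}(b),
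$\int e^{0.9U}|\mathrm d\nu|\le C^n$.

Suppose first that $U\le nd$ and $R>A\sqrt n$. Then
$1.1RU/\sqrt{nd}\le1.1R\sqrt U\le0.4R^2+0.8U$, so summing~\eqref{crude} over $j$ gives
\[
 \re F\le n+R\sqrt n+0.4R^2+0.9U .
\]
For each such $R$, the integral over the angles is at most
$C^n\exp(n+R\sqrt n+0.4R^2)$, which is at most $e^{-n}e^{0.45R^2}$ by the choice of $A$. This part
therefore contributes $O(e^{-n})$, by~\eqref{Rtail}.

Suppose instead that $U>nd$ and $R\le A\sqrt n$. Then~\eqref{crudeE} gives
\[
 \re F\le(1+A)n+U/2\le(1+A-0.4d)n+0.9U .
\]
This part contributes at most $(Ce^{1+A-0.4d})^n$, which is at most $e^{-n}$ when $c$ is small.
\end{proof}

\begin{claim}\label{c:factor}
On $\mathcal E$ we have $\phi_j=\psi_j(\xi_1)+O(\eta R^2/n)$ for every $j$.
\end{claim}

\begin{proof}
Write $\ell=1+u_j$. Lemmas~\ref{l:moments} and~\ref{l:bounds}(a) give
\[
 y_j=O\big(\sqrt{\ell/n}\big),\qquad z_j=O\big(\tau\sqrt{\ell/n}\big),\qquad
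 z_j^2-\kappa_j=2t_jy_j+y_j^2+O(1/n)=O(\tau\ell/n).
\]
Since $R+\tau^2\le2R\tau^2$, it follows from~\eqref{QT} that
\[
 Q_j=O(\eta R\ell/\sqrt n),\qquad T_j=O(\eta R\ell^2/n).
\]
On $\mathcal E$ we have $|\xi_1y_j/N|\le1/2$, so we may define
\[
 G_j=N\log(1+\xi_1y_j/N)=\xi_1y_j+O(R^2u_j/n^2).
\]
The last error term is $O(u_j/n)$, so $\re G_j\le u_j/2$ by Lemma~\ref{l:bounds}(a). It is also
$O(\eta R\ell/n)$, because $R=O(\sqrt n)$ and $\eta\ge n^{-1/2}$. Hence
\[
 F_j-G_j=Q_j+O(\eta R\ell^2/n)=O(\eta R\ell^2/\sqrt n),\qquad
 |F_j|+|G_j|=O(R\ell^2/\sqrt n).
\]
For complex $x$ we have $|e^x-1|\le|x|\max\{1,e^{\re x}\}$. Using this with~\eqref{crudeE} and the
bound on $\re G_j$, we find
\begin{align*}
 e^{F_j}-e^{G_j}=(F_j-G_j)\int_0^1e^{tF_j+(1-t)G_j}\dd t
 &=(F_j-G_j)\big(1+O(R\ell^2e^{u_j/2}/\sqrt n)\big)\\
 &=Q_j+O(\eta R^2\ell^4e^{u_j/2}/n).
\end{align*}
Now integrate with respect to $\nu_j$. The left side gives $\phi_j-\psi_j(\xi_1)$, and $Q_j$ gives
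$0$ by~\eqref{QT}. As $\ell^4e^{u_j/2}=O(e^{0.9u_j})$, the error term gives $O(\eta R^2/n)$ by
Lemma~\ref{l:bounds}(b).
\end{proof}

It remains to multiply. On $\mathcal E$ we have $|\xi_1|\le A\sqrt n\le\frac12\sqrt{Ndq}$, so
Lemma~\ref{l:moments} applies with $x=\xi_1$. In particular $0<\psi_j(\xi_1)\le1$. Expanding the
product and using Claim~\ref{c:factor}, we get
\[
 \Big|\prod_j\phi_j-\prod_j\psi_j(\xi_1)\Big|\le\big(1+O(\eta R^2/n)\big)^n-1
 =O\big(\eta R^2e^{R^2/4}\big),
\]
since $\eta\le c^3$ is small. By the same lemma and~\eqref{sumv},
\[
 \sum_j\log\psi_j(\xi_1)=-\xi_1^2/2+O\big(\tau^2R^2/n+R^3/\sqrt n\big)=-\xi_1^2/2+O(\eta R^3).
\]
This sum and $-\xi_1^2/2$ both lie in $(-\infty,0]$, where the exponential function is
$1$-Lipschitz. Consequently
\[
 \prod_j\phi_j=e^{-\xi_1^2/2}+O\big(\eta R^3e^{R^2/4}\big)\qquad\text{on }\mathcal E .
\]
By~\eqref{Rtail} we have $\ex\,(R^3e^{R^2/4})=O(1)$ and, using Markov's inequality,
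$\pr(R>A\sqrt n)=O(1/n)$. Claim~\ref{c:cut} now yields
\[
 J=\ex\,e^{-\xi_1^2/2}+O(\eta)=\frac1{\sqrt2}+O(\eta).
\]
This is~\eqref{goal}, and so Theorems~\ref{t:main} and~\ref{t:LW} are proved. \qed

\section{Concluding remarks}\label{s:final}

We needed $\mu$ to be small so that the logarithmic series converge on the whole torus, and so that
$\xi_1y_j$ governs the bound~\eqref{crude}. Theorem~\ref{t:LW} makes the same assumption, and the
larger densities are covered by~\cite{MWhigh}. The restriction $\tau\le cn^{1/6}$ comes from terms
such as the cubic one in $T_j$, which we bounded in absolute value instead of evaluating.

The recursions of~\cite{LW} also produce formulae for edge probabilities, which we have not
reproved. They have since been adapted to bipartite graphs and digraphs~\cite{LW2},
hypergraphs~\cite{KLW} and Latin rectangles~\cite{LLW}. In the bipartite case the quotient of
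generating functions is $\prod_{j,k}(1+z_jz'_k)$, whose logarithm is bilinear in two families of
power sums, so a similar argument may well apply there.

\begin{thebibliography}{99}

\bibitem{BH} A. Barvinok and J.~A. Hartigan, The number of graphs and a random graph with a given
degree sequence, \emph{Random Structures Algorithms} {\bf 42} (2013), 301--348.

\bibitem{BC} E.~A. Bender and E.~R. Canfield, The asymptotic number of labeled graphs with given
degree sequences, \emph{J. Combin. Theory Ser. A} {\bf 24} (1978), 296--307.

\bibitem{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of
labelled regular graphs, \emph{European J. Combin.} {\bf 1} (1980), 311--316.

\bibitem{CP} E. Caizergues and \'E. de Panafieu, Exact enumeration of graphs and bipartite graphs
with degree constraints, \emph{Proceedings of EUROCOMB 2023}.

\bibitem{EH} O. Evnin and W. Horinouchi, A Gaussian integral that counts regular graphs,
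arXiv:2403.04242.

\bibitem{I} M. Isaev, A tail bound for cumulant series for complex functions of independent random
variables, arXiv:2508.16952.

\bibitem{IM} M. Isaev and B.~D. McKay, Asymptotic enumeration of graph factors by cumulant
expansion, arXiv:2508.18731.

\bibitem{KLW} N. Kam\v{c}ev, A. Liebenau and N. Wormald, Asymptotic enumeration of hypergraphs by
degree sequence, arXiv:2008.07757.

\bibitem{LLW} K. Leckey, A. Liebenau and N. Wormald, On the asymptotic number of Latin rectangles,
arXiv:2612.32681.

\bibitem{LW} A. Liebenau and N. Wormald, Asymptotic enumeration of graphs by degree sequence, and
the degree sequence of a random graph, \emph{J. Eur. Math. Soc.} {\bf 26} (2024), 1--40;
arXiv:1702.08373.

\bibitem{LW2} A. Liebenau and N. Wormald, Asymptotic enumeration of digraphs and bipartite graphs
by degree sequence, arXiv:2006.15797.

\bibitem{Mc} B.~D. McKay, Asymptotics for symmetric 0-1 matrices with prescribed row sums,
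\emph{Ars Combin.} {\bf 19A} (1985), 15--25.

\bibitem{MWhigh} B.~D. McKay and N.~C. Wormald, Asymptotic enumeration by degree sequence of graphs
of high degree, \emph{European J. Combin.} {\bf 11} (1990), 565--580.

\bibitem{MWlow} B.~D. McKay and N.~C. Wormald, Asymptotic enumeration by degree sequence of graphs
with degrees $o(n^{1/2})$, \emph{Combinatorica} {\bf 11} (1991), 369--382.

\bibitem{degseq} B.~D. McKay and N.~C. Wormald, The degree sequence of a random graph. I. The
models, \emph{Random Structures Algorithms} {\bf 11} (1997), 97--117.

\bibitem{P} \'E. de Panafieu, Asymptotic expansion of regular and connected regular graphs,
arXiv:2408.12459.

\end{thebibliography}

\end{document}
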